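\documentclass[english,a4paper]{amsart}
\usepackage{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{aussage}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ox}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cK}{\mathcal K}
\newcommand{\Law}{\mathsf{Law}}
\newcommand{\Fact}{\mathsf{Fact}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Factorization of monads without unit axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the construction of weak wreath products, and the solution of the
associated factorization problem, need no compatibility with the units of the
monads. Any $n$ monads, related by 2-cells which obey the two multiplication
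axioms of a distributive law and the Yang--Baxter equation, have an associative
product. The monads obtained in this way are characterized in terms of so-called
quasi-bilinear sections of the multiplication. For every $n$, we prove a
biequivalence between the bicategory of such laws and a bicategory of
factorization structures. It contains the biequivalence of B\"ohm and
G\'omez-Torrecillas, and it covers iterated weak distributive laws both in the
sense of Street and in the sense of Garner. Examples of algebras show that the
extension is proper.
\end{abstract}
\maketitle

\section*{Introduction}

Beck's {\em distributive laws} \cite{Beck} are 2-cells $A\ox B\to B\ox A$ subject
to four axioms. Two of these refer to the multiplications of the monads $A$ and
$B$, and two to their units. Such laws classify the {\em strict factorizations}
of a monad $R$, that is, the monad morphisms $A\to R\leftarrow B$ for which the
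induced 2-cell $\pi:B\ox A\to R$ is invertible. More than two monads can be
composed if the laws between them obey the Yang--Baxter equation, see
\cite{Cheng}.

The unit axioms have been relaxed in two ways. Both lead to a monad which is a
retract of $B\ox A$.

Caenepeel and De Groot \cite{CDG} and Street \cite{Street:2009} replace the two
unit axioms by a single weaker one. B\"ohm and G\'omez-Torrecillas proved that
these laws correspond to the factorizations in which $\pi$ has a $B$-$A$ bimodule
section, and that the correspondence is a biequivalence
\cite[Theorem 1.12]{BG}. B\"ohm \cite{Bohm:iter} then iterated the construction
for any number of monads, and characterized the resulting products.

Garner \cite{Garner}, building on \cite{Bohm:wtm}, keeps one unit axiom and omits
the other. The corresponding factorization problem for two monads was solved by
Goubault-Larrecq \cite{GL} by means of {\em distributing retractions}. Goy
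\cite{Goy} proved an iteration theorem for three monads. A law which is weak both
in Street's and in Garner's sense is strict, so neither theory contains the other.

In all of these cases the retract is a submodule of $B\ox A$ on at least one side.
The same holds for the weak crossed products in \cite{FGR}. Twisting maps without
the unit axioms occur e.g.\ in \cite{JLPV} and \cite{CP}, where the object of
study is the twisted multiplication on the whole tensor product.

In this paper we omit both unit axioms and put nothing in their place. We call the
resulting 2-cells {\em multiplicative laws}. Our main result is Theorem
\ref{thm:bieq}. It holds for every $n$ and every bicategory in which idempotent
2-cells split. It states that the systems of $n$ monads, related by multiplicative
laws obeying the Yang--Baxter equation, form a bicategory which is biequivalent to
a bicategory of factorization structures. For $n=2$, a factorization structure is
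given by monad morphisms $\alpha:A\to R\leftarrow B:\beta$ and a section $\iota$
of $\pi$ which, in the case of algebras, satisfies
$$
\iota(r\beta(s^1))\,s^2=\iota(rs)=r^1\,\iota(\alpha(r^2)s)
\qquad\textrm{for all } r,s\in R .
$$
Here $\iota(r)=r^1\ox r^2$, with summation understood. Such a section need not be
a module map on either side. The unit axioms of Street and of Garner turn out to
be linearity conditions on it (Proposition \ref{prop:units}). Thus, besides
weakening the hypotheses of the above results, we obtain a biequivalence for the
$n$-ary products of \cite{Bohm:iter}, and an iteration and factorization theorem
for any number of Garner's laws.

Section \ref{sec:products} contains the construction of the product, its
associativity and its universal property. The product is a corner in a non-unital
monad, cut out by an idempotent which is not central in general. For this reason,
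a relation between two non-adjacent factors may fail in the product. The defining
relations of the product are therefore not the pairwise ones: they express the
reversal of whole strings of factors (Proposition \ref{prop:univ}). In Section
\ref{sec:fact} we solve the factorization problem, first for two monads and then
for $n$, and we prove the biequivalence.

In Section \ref{sec:examples} we turn to algebras. In Paragraph \ref{as:enlarge}
we show that our factorizations, unlike the bilinear ones, survive any enlargement
of the factors. In Paragraph \ref{as:triangular} we give a factorization which has
no one-sided linear section, not even after the factors are reduced. In Paragraph
\ref{as:non} we show that some products of two subalgebras come from no
multiplicative law. Finally, in Paragraph \ref{as:Weyl}, the Weyl algebra is used
to exhibit the failure of a pairwise relation in a product of three factors.

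\section{Products of monads without unit axioms}\label{sec:products}

We fix a bicategory $\cK$ in which idempotent 2-cells split, and we suppress its
coherence isomorphisms. As in \cite{BG}, we write $\ox$ for horizontal composition
and use juxtaposition for vertical composition. A 1-cell and its identity 2-cell
have the same name. Monads are associative and unital, with multiplication $\mu$
and unit $\eta$. Unless a 1-cell part is mentioned, a monad morphism is a 2-cell
preserving $\mu$ and $\eta$.

\begin{aussage}{\bf Multiplicative laws.}
For monads $A$ and $B$ on the same object, a {\em multiplicative law} is a 2-cell
$\Psi:A\ox B\to B\ox A$ such that
\begin{equation}\label{eq:law}
\Psi(\mu\ox B)=(B\ox\mu)(\Psi\ox A)(A\ox\Psi),\qquad
\Psi(A\ox\mu)=(\mu\ox A)(B\ox\Psi)(\Psi\ox B).
\end{equation}
A {\em system} consists of monads $A_1,\dots,A_n$ on the same object and
multiplicative laws $\Psi_{ij}:A_j\ox A_i\to A_i\ox A_j$ for $i<j$, such that the
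Yang--Baxter diagram
\begin{equation}\label{eq:YB}
\xymatrix@C=45pt@R=18pt{
A_k\ox A_j\ox A_i\ar[r]^-{\Psi_{jk}\ox A_i}\ar[d]_-{A_k\ox\Psi_{ij}}&
A_j\ox A_k\ox A_i\ar[r]^-{A_j\ox\Psi_{ik}}&
A_j\ox A_i\ox A_k\ar[d]^-{\Psi_{ij}\ox A_k}\\
A_k\ox A_i\ox A_j\ar[r]_-{\Psi_{ik}\ox A_j}&
A_i\ox A_k\ox A_j\ar[r]_-{A_i\ox\Psi_{jk}}&
A_i\ox A_j\ox A_k}
\end{equation}
commutes for all $i<j<k$. A single law is regarded as a system with $A_1=B$ and
$A_2=A$. We fix a system for the rest of this section.
\end{aussage}

\begin{aussage}{\bf Words.}
For a word $w=i_1\dots i_m$ in the letters $1,\dots,n$, put
$A_w:=A_{i_1}\ox\dots\ox A_{i_m}$. The symbols $I,J,K,L$ always denote non-empty
subsets of $\{1,\dots,n\}$. We identify $I$ with the increasing word formed by its
members, and we write $I^\op$ for the decreasing one. By $J<K$ we mean
$\max J<\min K$. A subset $J\subseteq I$ is an {\em interval of $I$} if it contains
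every $i\in I$ with $\min J\leq i\leq\max J$. It is an {\em initial segment} if,
in addition, $\min J=\min I$.

A {\em reduction step} $w\to w'$ replaces two consecutive letters $ii$ by $i$, or
two consecutive letters $ji$ with $j>i$ by $ij$. It induces a 2-cell
$A_w\to A_{w'}$, by $\mu$ or by $\Psi_{ij}$, respectively.
\end{aussage}

The next lemma is a non-unital form of the coherence behind \cite{Cheng}. We prove
it by Newman's argument \cite{Newman}.

\begin{lemma}\label{lem:normal}
Let $I$ be the set of letters of a non-empty word $w$. Every maximal sequence of
reduction steps starting at $w$ ends at $I$, and all such sequences induce the same
2-cell $N_w:A_w\to A_I$.
\end{lemma}

\begin{proof}
A step preserves the set of letters, and it decreases the pair (length, number of
inversions) in the lexicographic order. Only strictly increasing words admit no
step. This proves the first claim.

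For the second claim we use induction on the same pair. It suffices to show that
two different steps starting at $w$ can be continued to a common word, so that the
induced 2-cells agree. If the steps concern disjoint pairs of letters, this is the
interchange law. Otherwise they take place in three consecutive letters of the form
$iii$, $jji$, $jii$ or $kji$, where $i<j<k$. These four cases are settled by
associativity, by the two equalities in \eqref{eq:law}, and by \eqref{eq:YB},
respectively.
\end{proof}

\begin{aussage}{\bf Elements.}\label{as:elements}
An {\em element} of a 1-cell $M$ is any 2-cell $x:X\to M$. The identity 2-cell is
an element, so 2-cells with domain $M\ox M'$ are equal once they agree on all
elements of the form $x\ox y$. For elements of a monad we put
$x\cdot y:=\mu(x\ox y)$ and $1:=\eta$. More generally, for elements $x$ of $A_I$
and $y$ of $A_J$ we put
$$
x\cdot y:=N_{IJ}(x\ox y),
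$$
which is an element of $A_{I\cup J}$. This product is associative by Lemma
\ref{lem:normal}. It satisfies $(xf)\cdot(yg)=(x\cdot y)(f\ox g)$, and it is equal
to $x\ox y$ if $I<J$.

Let $e_i$ denote the unit of $A_i$. For $I=\{i_1<\dots<i_m\}$ we put
$$
\Delta_I:=N_{I^\op}=A_{i_m}\cdot\ldots\cdot A_{i_1}:A_{I^\op}\to A_I,
\qquad
u_I:=e_{i_m}\cdot\ldots\cdot e_{i_1}.
$$
\end{aussage}

\begin{lemma}\label{lem:units}
Let $J,K\subseteq I$ and $j\in I$. Let $x$ be an element of $A_J$ and $y$ an
element of $A_K$.
\begin{enumerate}
\item $e_{\min J}\cdot x=x=x\cdot e_{\max J}$.
\item If $j\geq\max J$, then $u_I\cdot x\cdot e_j=u_I\cdot x$. If $j\leq\min J$,
then $e_j\cdot x\cdot u_I=x\cdot u_I$.
\item $e_j\cdot\Delta_I=\Delta_I=\Delta_I\cdot e_j$. In particular,
$e_j\cdot u_I=u_I=u_I\cdot e_j$ and $u_J\cdot u_I=u_I=u_I\cdot u_J$.
\item If $J<K$, then
$(u_I\cdot x\cdot u_I)\cdot(u_I\cdot y\cdot u_I)=u_I\cdot x\cdot y\cdot u_I$.
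\end{enumerate}
\end{lemma}

\begin{proof}
(1) The 2-cells $N$ which occur here are given by one multiplication in
$A_{\min J}$ and in $A_{\max J}$, respectively. These monads are unital.

(2) Let $j\geq\max J$. The product $u_I\cdot x$ ends with
$e_j\cdot\ldots\cdot e_{i_1}\cdot x$. This is an element of some $A_L$ with
$\max L=j$, so (1) applies. The other claim is symmetric.

(3) The product $\Delta_I$ begins with $A_{i_m}\cdot\ldots\cdot A_j$, whose least
index is $j$. It ends with $A_j\cdot\ldots\cdot A_{i_1}$, whose greatest index is
$j$. Apply (1) to both. The element $u_I$ is obtained by precomposing $\Delta_I$
with the units.

(4) By (3), the left hand side is $u_I\cdot x\cdot u_I\cdot y\cdot u_I$. Consider
the factors $e_j$ of the middle $u_I$. By (2), those with $j>\max J$ are absorbed
by $u_I\cdot x$, and the remaining ones are absorbed by $y\cdot u_I$.
\end{proof}

By part (1), $e_i\cdot e_j\cdot e_i=e_j\cdot e_i=e_j\cdot e_i\cdot e_j$ for $i<j$.
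Together with idempotency, these are the defining relations of Kiselman's
semigroup, and $u_{\{1,\dots,n\}}$ is the image of its zero element, see \cite{KM}.
No result about that semigroup is used below.

\begin{aussage}{\bf The product of a system.}
By Lemma \ref{lem:units}~(3), the 2-cell
$$
E_I:=u_I\cdot A_I\cdot u_I:A_I\to A_I
$$
is idempotent and $E_I\Delta_I=\Delta_I$. Split it as
$\pi_I:A_I\to P_I$ followed by $\iota_I:P_I\to A_I$, choosing the trivial splitting
if $I$ has one member. By means of $\iota_I$, the elements of $P_I$ are identified
with those elements $x$ of $A_I$ for which $u_I\cdot x\cdot u_I=x$. They are closed
under the product, and $u_I$ is neutral for them. Hence $P_I$ is a monad, with
multiplication $\pi_IN_{II}(\iota_I\ox\iota_I)$ and unit $\pi_Iu_I$. We call
$P_{\{1,\dots,n\}}$ the {\em product} of the system. For $J\subseteq I$ and
$i\in I$, put
$$
\varphi^I_J:=\pi_I(u_I\cdot\iota_J\cdot u_I):P_J\to P_I,\qquad
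\alpha^I_i:=\varphi^I_{\{i\}}:A_i\to P_I .
$$
We omit the upper index when it is clear.
\end{aussage}

\begin{theorem}\label{thm:product}
Let $I=\{i_1<\dots<i_m\}$.
\begin{enumerate}
\item The 2-cells $\varphi^I_J$ preserve the unit. Moreover, $\varphi^I_I=P_I$ and
$\varphi^I_J\varphi^J_K=\varphi^I_K$. If $J$ is an interval of $I$, then
$\varphi^I_J$ is a monad morphism.
\item If $I=J\cup K$ with $J<K$, then
$\iota_I(\varphi_K\cdot\varphi_J)=N_{KJ}(\iota_K\ox\iota_J)$.
\item $\pi_I=\alpha_{i_1}\cdot\ldots\cdot\alpha_{i_m}$ and
$\pi_I\Delta_I=\alpha_{i_m}\cdot\ldots\cdot\alpha_{i_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Everything but the last claim is immediate from Lemma \ref{lem:units}~(3). If
$J$ is an interval, then $u_I$ is the product of the $e_j$ with $j>\max J$, of
$u_J$, and of the $e_j$ with $j<\min J$, in this order. So for elements $x,y$ of
$P_J$, Lemma \ref{lem:units}~(2) gives
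$$
u_I\cdot x\cdot u_I\cdot y\cdot u_I=u_I\cdot x\cdot u_J\cdot y\cdot u_I
=u_I\cdot x\cdot y\cdot u_I .
$$

(2) Let $x$ be an element of $P_J$ and $y$ an element of $P_K$. Since
$u_I=u_K\cdot u_J$, we have $y\cdot u_I\cdot x=y\cdot x$. Left multiplication by
$e_j$ fixes $y\cdot u_I$: for $j\in J$ this follows by Lemma \ref{lem:units}~(2),
and for $j\in K$ by $y=u_K\cdot y$. Symmetrically, right multiplication by $e_j$
fixes $u_I\cdot x$ for all $j\in I$. Therefore
$u_I\cdot y\cdot u_I\cdot x\cdot u_I=y\cdot x$, as claimed.

(3) Since $A_I=A_{i_1}\cdot\ldots\cdot A_{i_m}$, the first equality follows by
repeated use of Lemma \ref{lem:units}~(4). The second one follows by induction on
$m$, from (1) and from (2) with $K=\{i_m\}$.
\end{proof}

The next proposition says that the product is associative.

\begin{proposition}\label{prop:assoc}
Let $I=J\cup K$ with $J<K$. There is a unique 2-cell
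$\Psi_{J,K}:P_K\ox P_J\to P_J\ox P_K$ such that
\begin{equation}\label{eq:PsiJK}
(\iota_J\ox\iota_K)\Psi_{J,K}=N_{KJ}(\iota_K\ox\iota_J),
\end{equation}
and it is a multiplicative law. There is a unique 2-cell
$\iota_{J,K}:P_I\to P_J\ox P_K$ such that
$(\iota_J\ox\iota_K)\iota_{J,K}=\iota_I$. Together with
$\pi_I(\iota_J\ox\iota_K)$, it splits the idempotent associated to $\Psi_{J,K}$.
With this splitting, the product of $\Psi_{J,K}$ is the monad $P_I$, and the
morphisms from its two factors are $\varphi^I_J$ and $\varphi^I_K$.
\end{proposition}

\begin{proof}
Consider the word $w=J^\op JJ^\op$. Then $E_J$ factors through
$N_w=\Delta_J\cdot A_J\cdot\Delta_J$, and $E_JN_w=N_w$ by Lemma
\ref{lem:units}~(3). The word $Kw$ can be reduced by first reducing $w$, or by
first moving the letters of $K$ to the right of $w$. So Lemma \ref{lem:normal}
shows that $N_{KJ}(A_K\ox N_w)$ factors through $N_w\ox A_K$. It follows that
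$N_{KJ}(A_K\ox E_J)$ is fixed by $E_J\ox A_K$. Symmetrically,
$N_{KJ}(E_K\ox A_J)$ is fixed by $A_J\ox E_K$. Thus $N_{KJ}(\iota_K\ox\iota_J)$
factors uniquely through the split monomorphism $\kappa:=\iota_J\ox\iota_K$. This
defines $\Psi_{J,K}$.

Lemma \ref{lem:normal}, applied to the words $KKJ$ and $KJJ$, shows that $N_{KJ}$
satisfies \eqref{eq:law} with respect to the multiplications $N_{JJ}$ and $N_{KK}$.
Since $\iota_J$ and $\iota_K$ are multiplicative split monomorphisms,
$\Psi_{J,K}$ satisfies \eqref{eq:law} too.

Now apply Paragraph \ref{as:elements} to the law $\Psi_{J,K}$. By
\eqref{eq:PsiJK}, the 2-cells $\iota_J$, $\iota_K$ and $\kappa$ take the resulting
products of elements of $P_J$, $P_K$ and $P_J\ox P_K$ to the products computed in
the original system. In particular, the element $u$ belonging to $\Psi_{J,K}$ is
taken to $u_K\cdot u_J=u_I$. So the idempotent $E$ of $\Psi_{J,K}$ obeys
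$\kappa E=E_I\kappa$. By Lemma \ref{lem:units}~(3) and (4), we have
$E_I=E_I(E_J\ox E_K)$. Hence
\begin{equation}\label{eq:EI}
E_I=\kappa E(\pi_J\ox\pi_K).
\end{equation}
Consequently $\iota_I=\kappa\iota_{J,K}$ for a unique $\iota_{J,K}$. We have
$\pi_I\kappa\iota_{J,K}=P_I$, and
$\kappa\iota_{J,K}\pi_I\kappa=E_I\kappa=\kappa E$. This is the stated splitting.
The multiplication, the unit and the morphisms from the factors are defined by
means of products of elements and of $u$. So they agree with those of $P_I$ after
composition with $\kappa\iota_{J,K}=\iota_I$.
\end{proof}

\begin{aussage}{\bf Monad morphisms with a 1-cell part.}
Fix a monad $R$ and a 1-cell $V$ from the object carrying $R$ to the object
carrying the system. For 2-cells $q:X\ox V\to V\ox R$, $q':Y\ox V\to V\ox R$ and
$f:Z\to X$, we write
$$
q*q':=(V\ox\mu)(q\ox R)(X\ox q'),\qquad q[f]:=q(f\ox V).
$$
The operation $*$ is associative with neutral element $V\ox\eta$, and
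$(q*q')[f\ox f']=q[f]*q'[f']$. In this notation, $q:A\ox V\to V\ox R$ is a monad
morphism in the sense of \cite{Street:1972} if and only if $q[\mu]=q*q$ and
$q[\eta]=V\ox\eta$. Given 2-cells $f_i:A_i\ox V\to V\ox R$ and a word
$w=i_1\dots i_m$, we put $f_w:=f_{i_1}*\dots*f_{i_m}$.
\end{aussage}

\begin{proposition}\label{prop:univ}
Let $f_i:A_i\ox V\to V\ox R$ be monad morphisms, for $i\in I$. There is a monad
morphism $g:P_I\ox V\to V\ox R$ with $g[\alpha_i]=f_i$ for all $i\in I$ if and
only if
\begin{equation}\label{eq:rel}
f_J[\Delta_J]=f_{J^\op}\qquad\textrm{for every initial segment $J$ of $I$.}
\end{equation}
In this case $g$ is unique, and $g=f_I[\iota_I]$.
\end{proposition}

\begin{proof}
Suppose that $g$ exists, and let $J$ be an initial segment. By Theorem
\ref{thm:product}~(1), $h:=g[\varphi^I_J]$ is a monad morphism with
$h[\alpha^J_j]=f_j$. By part (3) of that theorem, $h[\pi_J]=f_J$ and
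$h[\pi_J\Delta_J]=f_{J^\op}$. This proves \eqref{eq:rel}. Taking $J=I$, it also
proves $g=f_I[\iota_I]$.

We prove the converse by induction on the size of $I$. There is nothing to do for
one member. If $I$ has two members, then the assumptions say that
$f_{w'}[s]=f_w$ for the 2-cell $s$ induced by any reduction step $w\to w'$ between
words in these two letters. Hence
$f_{J\cup K}[x\cdot y]=f_J[x]*f_K[y]$ for all $J,K\subseteq I$ and all elements
$x$ of $A_J$ and $y$ of $A_K$. In particular, $f_I[u_I]=V\ox\eta$ and
$f_I[u_I\cdot x\cdot u_I]=f_J[x]$. So $f_I[\iota_I]$ is a monad morphism of the
required kind.

In general, write $I=J\cup\{l\}$ with $J<\{l\}$. By induction,
$h:=f_J[\iota_J]$ is a monad morphism with $h[\alpha^J_j]=f_j$. Put
$\Phi:=\Psi_{J,\{l\}}$ and $G:=h*f_l=f_I[\iota_J\ox A_l]$. By Proposition
\ref{prop:assoc} and the case of two factors, it remains to prove that
$G[\Phi]=f_l*h$. Call an element $x$ of $P_J$ {\em good} if
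$$
G[\Phi(A_l\ox x)]=f_l*h[x].
$$
We have to show that the identity 2-cell of $P_J$ is good.

Precomposing a good element with any 2-cell gives a good element. Products of good
elements $x$ and $y:Y\to P_J$ are good as well. Indeed, by \eqref{eq:law} and
$G[\mu\ox A_l]=h*G$,
\begin{align*}
G[\Phi(A_l\ox(x\cdot y))]
&=(h*G)\big[(P_J\ox\Phi(A_l\ox y))(\Phi(A_l\ox x)\ox Y)\big]\\
&=(G*h[y])[\Phi(A_l\ox x)\ox Y]=f_l*h[x]*h[y]=f_l*h[x\cdot y].
\end{align*}
The element $d:=\pi_J\Delta_J$ is good, because $\iota_Jd=\Delta_J$ and so
\eqref{eq:PsiJK} and \eqref{eq:rel} give
$$
G[\Phi(A_l\ox d)]=f_I[N_{lJ}(A_l\ox\Delta_J)]=f_I[\Delta_I]=f_l*f_{J^\op}
=f_l*h[d].
$$
By Theorem \ref{thm:product}~(3), each $\alpha^J_j$ is obtained from $d$ by
inserting units in all places but one. So each $\alpha^J_j$ is good. Then their
product $\pi_J$ is good, and hence so is $\pi_J\iota_J=P_J$.
\end{proof}

\section{Quasi-bilinear factorizations}\label{sec:fact}

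We first describe the products of two monads. By associativity, the general case
will then be reduced to this one.

\begin{aussage}{\bf Quasi-bilinear sections.}\label{as:qb}
Let $\alpha:A\to R\leftarrow B:\beta$ be monad morphisms, and let
$\iota:R\to B\ox A$ be a section of $\pi:=\mu(\beta\ox\alpha)$. Consider the
2-cells
\begin{align*}
\Gamma&:=(B\ox\mu)\big(\iota\mu(R\ox\beta)\ox A\big):R\ox B\ox A\to B\ox A,\\
\Lambda&:=(\mu\ox A)\big(B\ox\iota\mu(\alpha\ox R)\big):B\ox A\ox R\to B\ox A .
\end{align*}
On elements they read $\Gamma(r\ox b\ox a)=\iota(r\cdot\beta(b))\cdot a$ and
$\Lambda(b\ox a\ox r)=b\cdot\iota(\alpha(a)\cdot r)$, in terms of the outer actions
on $B\ox A$. We say that $\iota$ is {\em quasi-bilinear} if
\begin{equation}\label{eq:qb}
\Gamma(R\ox\iota)=\iota\mu=\Lambda(\iota\ox R).
\end{equation}
Then $(\alpha,\beta,\iota)$ is called a {\em quasi-bilinear factorization} of $R$.

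If $\iota$ is a right $A$-module map, then $\Gamma=\iota\mu(R\ox\pi)$, so the first
equality in \eqref{eq:qb} holds. Likewise, left $B$-linearity implies the second
one. In particular, the bilinear factorizations of \cite{BG} are quasi-bilinear.
\end{aussage}

\begin{theorem}\label{thm:binary}
\begin{enumerate}
\item Let $\Psi:A\ox B\to B\ox A$ be a multiplicative law. Then
$(\alpha,\beta,\iota):=(\alpha_2,\alpha_1,\iota_{\{1,2\}})$ is a quasi-bilinear
factorization of its product, and $\Psi=\iota\mu(\alpha\ox\beta)$.
\item Let $(\alpha,\beta,\iota)$ be a quasi-bilinear factorization of a monad $R$.
Then $\Psi:=\iota\mu(\alpha\ox\beta)$ is a multiplicative law, and its idempotent
is $\iota\pi$. With this splitting, its product is the monad $R$, and
$\alpha_2=\alpha$, $\alpha_1=\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $u$ for $u_{\{1,2\}}$. The letters $a$, $b$ and $z$ stand for elements of
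$A$, $B$ and $B\ox A$, and $r,r'$ for elements of the factorized monad.

(1) By Theorem \ref{thm:product}, $\alpha$ and $\beta$ are monad morphisms, $\iota$
is a section of $\mu(\beta\ox\alpha)$, and $\Psi=\iota\mu(\alpha\ox\beta)$. By
Lemma \ref{lem:units}~(2), $u\cdot b\cdot u=u\cdot b$. Therefore
\begin{equation}\label{eq:rb}
\iota(r\cdot\beta(b))=\iota(r)\cdot b .
\end{equation}
This gives $\Gamma(r\ox b\ox a)=\iota(r)\cdot b\cdot a$, that is,
\begin{equation}\label{eq:Gamma}
\Gamma(r\ox z)=\iota(r)\cdot z .
\end{equation}
Taking $z=\iota(r')$, we obtain the first equality in \eqref{eq:qb}. The second one
is symmetric.

(2) By the definitions,
$$
\Gamma(\alpha\ox B\ox A)=(B\ox\mu)(\Psi\ox A),\qquad
\Lambda(B\ox A\ox\beta)=(\mu\ox A)(B\ox\Psi).
$$
Hence \eqref{eq:qb} yields
\begin{align*}
(B\ox\mu)(\Psi\ox A)(A\ox\Psi)&=\Gamma(\alpha\ox\iota(\alpha\cdot\beta))
=\iota(\alpha\cdot\alpha\cdot\beta)=\Psi(\mu\ox B),\\
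(\mu\ox A)(B\ox\Psi)(\Psi\ox B)&=\Lambda(\iota(\alpha\cdot\beta)\ox\beta)
=\iota(\alpha\cdot\beta\cdot\beta)=\Psi(A\ox\mu).
\end{align*}
So $\Psi$ is a multiplicative law, and the product of elements is available.

By \eqref{eq:qb}, $\iota(r\cdot\beta(b))=\Lambda(\iota(r)\ox\beta(b))
=\iota(r)\cdot b$. This is \eqref{eq:rb}, and \eqref{eq:Gamma} follows from it as
before. Using \eqref{eq:qb} again,
$$
\iota(r\cdot r')=\Gamma(r\ox\iota(r'))=\iota(r)\cdot\iota(r').
$$
The definition of $\Psi$ and Lemma \ref{lem:units}~(1) and (3) give
$$
\iota(1)=u,\qquad
\iota\beta(b)=e_2\cdot b=u\cdot b\cdot u,\qquad
\iota\alpha(a)=a\cdot e_1=u\cdot a\cdot u .
$$
Finally, by Lemma \ref{lem:units}~(4),
$\iota\pi(b\ox a)=\iota\beta(b)\cdot\iota\alpha(a)=u\cdot(b\ox a)\cdot u$. These
equalities prove all of the claims.
\end{proof}

\begin{aussage}{\bf Factorization structures.}\label{as:nfact}
An {\em $n$-ary factorization structure} consists of the following data:
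\begin{itemize}
\item monads $R_I$ on a common object, for all non-empty
$I\subseteq\{1,\dots,n\}$;
\item monad morphisms $\varphi^I_J:R_J\to R_I$ for the intervals $J$ of $I$, such
that $\varphi^I_I=R_I$ and $\varphi^I_J\varphi^J_K=\varphi^I_K$;
\item for all $J<K$, a quasi-bilinear section
$\iota_{J,K}:R_{J\cup K}\to R_J\ox R_K$ of $\mu(\varphi_J\ox\varphi_K)$.
\end{itemize}
With the notation $\Psi_{J,K}:=\iota_{J,K}\mu(\varphi_K\ox\varphi_J)$, we require
for all $J<K<L$ that
\begin{align}
(\iota_{J,K}\ox R_L)\iota_{J\cup K,L}&=(R_J\ox\iota_{K,L})\iota_{J,K\cup L},
\label{eq:coass}\\
(\iota_{J,K}\ox R_L)\Psi_{J\cup K,L}&=
(R_J\ox\Psi_{K,L})(\Psi_{J,L}\ox R_K)(R_L\ox\iota_{J,K}),\label{eq:hex1}\\
(R_J\ox\iota_{K,L})\Psi_{J,K\cup L}&=
(\Psi_{J,K}\ox R_L)(R_K\ox\Psi_{J,L})(\iota_{K,L}\ox R_J).\label{eq:hex2}
\end{align}
For $n=2$ these conditions are void, and we recover Paragraph \ref{as:qb}.

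The use of a monad for every subset of the factors follows \cite{Bohm:iter}, where
they form a commutative cube. Here morphisms can be required only for intervals,
see Paragraph \ref{as:Weyl}.
\end{aussage}

\begin{theorem}\label{thm:nary}
A monad is isomorphic to the product of a system of $n$ monads if and only if it is
the monad $R_{\{1,\dots,n\}}$ of an $n$-ary factorization structure. More
precisely, the following hold.
\begin{enumerate}
\item For any system, the data $(P_I,\varphi^I_J,\iota_{J,K})$ of Section
\ref{sec:products} form a factorization structure, and
$\Psi_{\{i\},\{j\}}=\Psi_{ij}$.
\item For any factorization structure, the monads $A_i:=R_{\{i\}}$ and the 2-cells
$\Psi_{ij}:=\Psi_{\{i\},\{j\}}$ form a system. For a suitable choice of the
splittings, part {\rm(1)} associates to it the original factorization structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:assoc} and Theorem \ref{thm:binary}~(1), the sections
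$\iota_{J,K}$ are quasi-bilinear, and the two meanings of $\Psi_{J,K}$ agree.
Compose \eqref{eq:coass}--\eqref{eq:hex2} with the split monomorphism
$\iota_J\ox\iota_K\ox\iota_L$. Both sides of \eqref{eq:coass} become
$\iota_{J\cup K\cup L}$. By \eqref{eq:PsiJK} and Lemma \ref{lem:normal}, both sides
of \eqref{eq:hex1} become $N_{LJK}(\iota_L\ox\iota_{J\cup K})$, and both sides of
\eqref{eq:hex2} become $N_{KLJ}(\iota_{K\cup L}\ox\iota_J)$.

(2) All $\Psi_{J,K}$ are multiplicative laws by Theorem \ref{thm:binary}~(2). Put
$\alpha^I_i:=\varphi^I_{\{i\}}$. Define $\iota_I:R_I\to A_I$ recursively, as the
identity if $I$ has one member, and by
$\iota_{J\cup K}:=(\iota_J\ox\iota_K)\iota_{J,K}$ for $J<K$. By \eqref{eq:coass},
the result does not depend on the decomposition.

Let $I=\{i<j<k\}$, and take $J=\{i\}$, $K=\{j\}$, $L=\{k\}$. Precomposing
\eqref{eq:hex1} with $A_k\ox(\alpha_j\cdot\alpha_i)$, we see that the lower path of
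\eqref{eq:YB} is $\iota_I(\alpha_k\cdot\alpha_j\cdot\alpha_i)$. Precomposing
\eqref{eq:hex2} with $(\alpha_k\cdot\alpha_j)\ox A_i$, we see that so is the upper
path. Thus we have a system.

Next, \eqref{eq:PsiJK} holds for all $J<K$, by induction on the size of $J\cup K$.
If both sets have one member, it is the definition of $\Psi_{ij}$. If $J$ has more
members, split it into two parts and apply \eqref{eq:hex1} and Lemma
\ref{lem:normal}. If $K$ has more members, use \eqref{eq:hex2} instead.

Finally, we show by induction on the size of $I$ that $\iota_I$ belongs to a
splitting of $E_I$, for which $P_I=R_I$ as monads and the two meanings of
$\varphi^I_J$ agree. Take any decomposition $I=J\cup K$ with $J<K$. By the
induction hypothesis and \eqref{eq:PsiJK}, $\Psi_{J,K}$ is the law of Proposition
\ref{prop:assoc}. By Theorem \ref{thm:binary}~(2), its product is $R_I$, with
inclusion $\iota_{J,K}$ and with the given morphisms $\varphi^I_J$ and
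$\varphi^I_K$. By \eqref{eq:EI}, the 2-cell
$(\iota_J\ox\iota_K)\iota_{J,K}=\iota_I$ then belongs to a splitting of $E_I$. This
splitting is determined by the monomorphism $\iota_I$, so it is the same for all
decompositions. Proposition \ref{prop:assoc} now identifies the monad structure,
the section $\iota_{J,K}$, and the morphisms $\varphi^I_J$ and $\varphi^I_K$. Every
proper interval of $I$ is an interval of one part of some decomposition. So the
remaining morphisms agree by transitivity.
\end{proof}

From now on we use the notation of Section \ref{sec:products} for the system of a
factorization structure, with $P_I=R_I$. A second structure, or system, is
distinguished by primes.

\begin{aussage}{\bf The bicategory of factorization structures.}
We define a bicategory $\Fact_n(\cK)$ whose objects are the $n$-ary factorization
structures. A 1-cell is a 1-cell $V$ of $\cK$ together with monad morphisms
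$\varrho_I:R'_I\ox V\to V\ox R_I$, such that
\begin{equation}\label{eq:fact1cell}
\varrho_I(\varphi'^I_J\ox V)=(V\ox\varphi^I_J)\varrho_J
\end{equation}
whenever $J$ is an interval of $I$. A 2-cell is a 2-cell $\omega$ of $\cK$ which is
a monad transformation for each $I$; that is,
$(\omega\ox R_I)\varrho_I=\tilde\varrho_I(R'_I\ox\omega)$. The compositions are
those of monad morphisms and monad transformations in \cite{Street:1972}.
\end{aussage}

\begin{aussage}{\bf The bicategory of multiplicative laws.}\label{as:Law}
The objects of $\Law_n(\cK)$ are the systems of $n$ monads. Consider a 1-cell $V$
of $\cK$ and monad morphisms $\xi_i:A'_i\ox V\to V\ox A_i$. They induce 2-cells
$\xi_w:A'_w\ox V\to V\ox A_w$, by the rule
$\xi_{iw}:=(\xi_i\ox A_w)(A'_i\ox\xi_w)$. We say that $(V,\xi_i)$ is a 1-cell of
$\Law_n(\cK)$ if the diagram
\begin{equation}\label{eq:law1cell}
\xymatrix@C=40pt@R=18pt{
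A'_{I^\op}\ox V\ar[rr]^-{\xi_{I^\op}}\ar[d]_-{\Delta'_I\ox V}&&
V\ox A_{I^\op}\ar[d]^-{V\ox\Delta_I}\\
A'_I\ox V\ar[r]_-{\xi_I}&V\ox A_I\ar[r]_-{V\ox E_I}&V\ox A_I}
\end{equation}
commutes for every $I$. When $I$ has two members, this has the form of the
condition in \cite[Paragraph 1.9]{BG}. The 2-cells are the 2-cells of $\cK$ which
are monad transformations for each $i$. The compositions are again those of
\cite{Street:1972}.

Identity 1-cells and composites of 1-cells do satisfy \eqref{eq:law1cell}. This
follows from Theorem \ref{thm:nary}~(1) and the next lemma, because
\eqref{eq:fact1cell} is evidently stable under composition.
\end{aussage}

\begin{lemma}\label{lem:extend}
Consider two factorization structures and monad morphisms
$\xi_i:A'_i\ox V\to V\ox A_i$. Diagram \eqref{eq:law1cell} commutes for all $I$ if
and only if there is a 1-cell $(V,\varrho_I)$ in $\Fact_n(\cK)$ with
$\varrho_{\{i\}}=\xi_i$. This 1-cell is unique, and
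\begin{equation}\label{eq:rho}
\varrho_I=(V\ox\pi_I)\xi_I(\iota'_I\ox V).
\end{equation}
\end{lemma}

\begin{proof}
For $i\in I$, consider the monad morphism
$f^I_i:=(V\ox\alpha^I_i)\xi_i:A'_i\ox V\to V\ox R_I$. For a word $w=i_1\dots i_m$
with letters in $I$, we have
$f^I_w=(V\ox(\alpha_{i_1}\cdot\ldots\cdot\alpha_{i_m}))\xi_w$. So Theorem
\ref{thm:product}~(3) gives
$$
f^I_I=(V\ox\pi_I)\xi_I,\qquad f^I_{I^\op}=(V\ox\pi_I\Delta_I)\xi_{I^\op}.
$$
Since $V\ox\iota_I$ is a split monomorphism and $E_I\Delta_I=\Delta_I$, diagram
\eqref{eq:law1cell} commutes if and only if
\begin{equation}\label{eq:fI}
f^I_I[\Delta'_I]=f^I_{I^\op}.
\end{equation}

Suppose that $(V,\varrho_I)$ exists. Then $\varrho_I[\alpha'^I_i]=f^I_i$ by
\eqref{eq:fact1cell}. So \eqref{eq:fI} and \eqref{eq:rho} follow from Proposition
\ref{prop:univ}.

Conversely, assume \eqref{eq:fI} for all subsets. If $J$ is an interval of $I$,
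then $\varphi^I_J$ is a monad morphism. Hence $f^I_w=(V\ox\varphi^I_J)f^J_w$ for
all words $w$ with letters in $J$. Thus \eqref{eq:fI} for $J$ implies
$f^I_J[\Delta'_J]=f^I_{J^\op}$. By Proposition \ref{prop:univ}, there is a monad
morphism $\varrho_I$ with $\varrho_I[\alpha'^I_i]=f^I_i$. Both sides of
\eqref{eq:fact1cell} are monad morphisms $R'_J\ox V\to V\ox R_I$ whose restrictions
along $\alpha'^J_j$ are $f^I_j$, for $j\in J$. They are equal by the uniqueness
part of the same proposition.
\end{proof}

\begin{aussage}{\bf The pseudofunctor $F$.}
Let $F:\Fact_n(\cK)\to\Law_n(\cK)$ send a factorization structure to its system in
Theorem \ref{thm:nary}~(2), a 1-cell $(V,\varrho_I)$ to $(V,\varrho_{\{i\}})$, and
a 2-cell to itself. It is well defined by Lemma \ref{lem:extend}, and it preserves
all compositions strictly.
\end{aussage}

\begin{theorem}\label{thm:bieq}
Let $\cK$ be a bicategory in which idempotent 2-cells split, and let $n\geq1$. Then
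$F:\Fact_n(\cK)\to\Law_n(\cK)$ is a biequivalence. In fact, it is surjective on the
objects and it induces isomorphisms of the hom categories.
\end{theorem}

\begin{proof}
Surjectivity on the objects is Theorem \ref{thm:nary}~(1). By Lemma
\ref{lem:extend}, $F$ is bijective on the 1-cells between any two objects. It is
clearly injective on parallel 2-cells. Let $\omega:(V,\xi_i)\to(\tilde
V,\tilde\xi_i)$ be a 2-cell in $\Law_n(\cK)$. By induction on the length of $w$, we
have $(\omega\ox A_w)\xi_w=\tilde\xi_w(A'_w\ox\omega)$. With \eqref{eq:rho} and the
interchange law, this gives
$(\omega\ox R_I)\varrho_I=\tilde\varrho_I(R'_I\ox\omega)$. So $\omega$ is a 2-cell
in $\Fact_n(\cK)$.
\end{proof}

\begin{remark}
The definitions of the two bicategories do not mention splittings. If $\cK$ is
arbitrary, apply the theorem to its local idempotent completion. It follows that
$F$ is a biequivalence from $\Fact_n(\cK)$ to the full subbicategory of
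$\Law_n(\cK)$ formed by the systems whose idempotents $E_I$ split in $\cK$.
\end{remark}

It remains to locate the earlier theories inside Theorem \ref{thm:bieq}.

\begin{aussage}{\bf Unit axioms.}
Let $\Psi:A\ox B\to B\ox A$ be a multiplicative law, and put $u=\Psi(\eta\ox\eta)$.
We call $\Psi$ {\em right weak} if $a\cdot e_1=u\cdot a$ for all elements $a$ of
$A$. We call it {\em left weak} if $e_2\cdot b=b\cdot u$ for all elements $b$ of
$B$. By \cite[Proposition 2.2]{Street:2009} (see also \cite[Lemma 1.2]{BG}),
Street's weak distributive laws are the multiplicative laws which are both right
and left weak. Garner's laws are the multiplicative laws with
$\Psi(A\ox\eta)=\eta\ox A$. Equivalently, they are the right weak laws with
$u=\eta\ox\eta$.
\end{aussage}

\begin{proposition}\label{prop:units}
Consider a system and its factorization structure.
\begin{enumerate}
\item All $\Psi_{ij}$ are right weak if and only if all $\iota_{J,K}$ are right
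$R_K$-linear. All $\Psi_{ij}$ are left weak if and only if all $\iota_{J,K}$ are
left $R_J$-linear.
\item All $\Psi_{ij}$ are Garner's laws if and only if all $\iota_{J,K}$ are right
$R_K$-linear and take $1$ to $1\ox1$. In this case all $\Psi_{J,K}$ are Garner's
laws.
\item Assume that all $\Psi_{ij}$ are right weak, or that all of them are left
weak. Then $\varphi^I_J$ is a monad morphism for every subset $J\subseteq I$.
Moreover, for any primed system, \eqref{eq:law1cell} holds for all $I$ as soon as
it holds for the subsets with two members.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, we only treat right weak laws. Assume that all $\Psi_{ij}$ are such.
For $j<k$ in $I$ and an element $a$ of $A_k$, we get
$u_I\cdot a\cdot e_j=u_I\cdot e_k\cdot e_j\cdot a=u_I\cdot a$. Together with Lemma
\ref{lem:units}~(2), this gives $u_I\cdot a\cdot u_I=u_I\cdot a$. The identity
2-cell of $A_J$ is a product of elements of the $A_k$ with $k\in J$. Therefore
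\begin{equation}\label{eq:right}
u_I\cdot x\cdot u_I=u_I\cdot x
\qquad\textrm{for all $J\subseteq I$ and all elements $x$ of $A_J$.}
\end{equation}

(1) Let $I=J\cup K$ with $J<K$. For elements $r$ of $R_I$ and $y$ of $R_K$,
\eqref{eq:right} gives $\iota_I(r\cdot\varphi_K(y))=\iota_I(r)\cdot\iota_K(y)$.
This says that $\iota_{J,K}$ is right linear. Conversely, if the section of a
single law is right linear, then
$a\cdot e_1=\iota(1\cdot\alpha(a))=\iota(1)\cdot a=u\cdot a$.

(2) For Garner's laws we have $e_k\cdot e_j=e_j\cdot e_k$ for all $j<k$. Hence
$u_{J\cup K}=u_J\cdot u_K=u_J\ox u_K$, that is, $\iota_{J,K}(1)=1\ox1$. Conversely,
if $\iota_{J,K}$ is right linear and $\iota_{J,K}(1)=1\ox1$, then
$\Psi_{J,K}(R_K\ox\eta)=\iota_{J,K}\varphi_K=\eta\ox R_K$.

(3) The first claim is immediate from \eqref{eq:right}. Assume \eqref{eq:fI} for
the subsets with two members. Compose it with the monad morphism
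$\varphi^I_{\{i,j\}}$, to obtain $f^I_{ij}[\Psi'_{ij}]=f^I_{ji}$ for all $i<j$ in
$I$. Applying this along a reduction of $I^\op$ proves \eqref{eq:fI} for $I$.
\end{proof}

By part (3), the systems of Street's laws span a full subbicategory of
$\Law_n(\cK)$ whose 1-cells are defined by pairwise conditions. This is
$\mathsf{Wdl}^{(n-1)}(\cK)$ of \cite{Bohm:iter}. By part (1), Theorem
\ref{thm:bieq} makes it biequivalent to the bicategory of factorization structures
with bilinear sections. The case $n=2$ is \cite[Theorem 1.12]{BG}. By part (2),
Theorem \ref{thm:bieq} also restricts to the systems of Garner's laws. For $n=2$,
the objects of this restriction describe the same monads as the distributing
retractions of \cite{GL}. For such systems, Proposition \ref{prop:assoc} extends
the associativity proved in \cite{Goy} from three monads to any number.

\section{Examples: quasi-bilinear factorizations of algebras}\label{sec:examples}

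In this section $\cK$ is the monoidal category of vector spaces over a field $k$,
so that monads are $k$-algebras. We use the following obstruction. If
$\pi:B\ox A\to R$ has a left $B$-linear section, then $R$ is a projective left
$B$-module. The same is true if $R$ is a weak crossed product over $B$ in the sense
of \cite{FGR}. Symmetric statements hold on the right.

\begin{aussage}{\bf Enlarging the factors.}\label{as:enlarge}
Consider algebra homomorphisms $\alpha:A\to R\leftarrow B:\beta$, $f:A_0\to A$ and
$g:B_0\to B$. If $(\alpha f,\beta g,\iota_0)$ is a quasi-bilinear factorization,
then so is $(\alpha,\beta,(g\ox f)\iota_0)$. Indeed, with the evident notation,
$$
\pi(g\ox f)=\pi_0,\qquad
\Gamma(R\ox g\ox f)=(g\ox f)\Gamma_0,\qquad
\Lambda(g\ox f\ox R)=(g\ox f)\Lambda_0 .
$$

This fails for bilinear factorizations. The algebra $R=k[s,t]/(s^3,t^3)$ is the
tensor product of the subalgebras generated by $t$ and by $s$. So it has a
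quasi-bilinear factorization through the subalgebra $B$ generated by $s^2$ and $t$,
and the subalgebra $A$ generated by $s$ and $t^2$. The corresponding law is
$$
\Psi(s^it^{2j}\ox s^{2p}t^q)=t^{2j+q}\ox s^{i+2p}.
$$
Here $A$ and $B$ are local algebras of dimension $6$, while $R$ has dimension $9$.
So $R$ is projective over neither of them.
\end{aussage}

\begin{aussage}{\bf Triangular matrices.}\label{as:triangular}
Not every new example is an enlargement of an old one. Let $T$ be the algebra of
upper triangular $2\times2$ matrices, with matrix units $\eps_{ij}$. Let $D$ be the
diagonal subalgebra and let $U:=k1+k\eps_{12}$. The multiplication $U\ox D\to T$
has the section
$$
\iota(\eps_{11})=1\ox\eps_{11},\qquad
\iota(\eps_{22})=1\ox\eps_{22},\qquad
\iota(\eps_{12})=\eps_{12}\ox\eps_{22}.
$$
It is right $D$-linear, so the first equality in \eqref{eq:qb} holds. The second
one is clear on $D\ox T$. On $\eps_{12}\ox r$ both of its sides give
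$c\,\eps_{12}\ox\eps_{22}$, where $c$ is the lower right entry of $r$. Thus $\iota$
is quasi-bilinear. Reflection in the anti-diagonal is an anti-automorphism of $T$
preserving $D$ and $U$. So $D\ox U\to T$ has a quasi-bilinear section as well. The
direct sum of these two sections is a quasi-bilinear factorization of
$$
R:=T\times T\qquad\textrm{through}\qquad B:=U\times D
\quad\textrm{and}\quad A:=D\times U .
$$

We claim that there are no algebra homomorphisms $B_0\to B$ and $A_0\to A$ for
which $B_0\ox A_0\to R$ has a left $B_0$-linear or a right $A_0$-linear section.
Suppose that there is a left linear one. Then $R$, and hence its first factor $T$,
is a projective left $B_0$-module. The algebra $B_0$ acts on this factor through
its image in $U$. That image is all of $U$, since otherwise the products could span
only a subspace of $D$. So $T$ is projective over the local algebra $U$, hence
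free. This is impossible, as $T$ has dimension $3$ and $U$ has dimension $2$. The
right linear case is excluded in the same way by the second factor.
\end{aussage}

\begin{aussage}{\bf A product which comes from no law.}\label{as:non}
Condition \eqref{eq:qb} is a real restriction. Let $R=k[s,t]/(s,t)^2$, with the
subalgebras $A=k[s]/(s^2)$ and $B=k[t]/(t^2)$. Then $\pi$ is surjective, and its
kernel is spanned by $t\ox s$. Suppose that $\pi$ has a quasi-bilinear section, and
consider the law of Theorem \ref{thm:binary}. The map $z\mapsto z-e_2\cdot z$ on
$B\ox A$ is idempotent and right $A$-linear. Since $u\cdot e_2=u$, its values lie
in the kernel of $\pi$. This kernel is annihilated by right multiplication by $s$.
So the map vanishes on $t\ox s=(t\ox1)\cdot s$, and therefore its square is zero.
Thus $e_2\cdot z=z$ for all $z$. Symmetrically, $z\cdot e_1=z$. Then $\iota\pi$ is
the identity, which contradicts $\pi(t\ox s)=0$.
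\end{aussage}

\begin{aussage}{\bf The Weyl algebra in a product of three factors.}\label{as:Weyl}
If one of the two factors is $k$, then \eqref{eq:law} says that $\Psi$ is an
idempotent multiplicative endomorphism of the other factor. The product is the
image of $\Psi$.

Take $A_1=k[t]$, $A_2=k$ and $A_3=k[\partial]$. Let $\Psi_{13}$ be the distributive
law whose product is the Weyl algebra $W$, with the relation
$\partial t=t\partial+1$. Let $\Psi_{12}$ and $\Psi_{23}$ send a polynomial to its
constant term. Both paths in \eqref{eq:YB} take $q\ox p$ to $q(0)p(0)\,1\ox1$, so
this is a system. We have $P_{\{1,3\}}=W$. On the other hand, $\alpha_1(t)$ and
$\alpha_3(\partial)$ vanish in $P_{\{1,2,3\}}$, and $P_{\{1,2,3\}}=k$. There is no
algebra homomorphism $W\to k$. So the restriction to intervals in Theorem
\ref{thm:product}~(1) and in Paragraph \ref{as:nfact} is necessary.

Let the primed system have the same algebras, with $\Psi'_{13}=\Psi_{13}$ and with
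$\Psi'_{12}$ and $\Psi'_{23}$ the identity maps. Its product is $W$. For $V=k$, the
identity maps $A'_i\to A_i$ satisfy \eqref{eq:law1cell} for all subsets with two
members. They do not satisfy it for $\{1,2,3\}$, since otherwise Lemma
\ref{lem:extend} would give an algebra homomorphism $W\to k$. Thus Theorem
\ref{thm:bieq} would be false for $n=3$ if the 1-cells were defined by pairwise
conditions only.
\end{aussage}

\end{document}
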